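\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\x{\mathbf{x}}
\def\eps{\varepsilon}
\def\dbar{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Convergence on arbitrary meshes]{The convergence of inversive distance circle packings to the Riemann mapping on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Luo and Xu constructed in each Jordan domain a special sequence of hexagonal inversive distance circle packings whose discrete conformal maps converge to the Riemann mapping. They asked whether the discrete uniformization of Bobenko and Lutz also gives convergent maps. We prove that it does for every approximating sequence whose mesh tends to zero. Apart from disjointness of the circles, nothing is assumed about degrees, angles, radii or inversive distances. The discretization error is bounded, up to the boundary, by a universal power of the mesh, and the ratios of radii converge to the modulus of the derivative. Radii may vanish, so the results also hold for vertex scaling.
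\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{Th} suggested in 1985 that the Riemann mapping of a plane domain can be computed from finer and finer circle packings. Rodin-Sullivan \cite{RS} proved this for hexagonal packings, and He-Schramm \cite{HS} later removed the restrictions on the combinatorics. Bowers-Stephenson \cite{BS} allowed neighboring circles to be disjoint, at a prescribed inversive distance, and conjectured that convergence persists. Chen-Luo-Xu \cite{CLX} confirmed this for one carefully built sequence of hexagonal packings in each Jordan domain, adapting a method that Luo-Sun-Wu \cite{LSW} had developed for vertex scaling. They asked whether convergent maps can also be obtained from the uniformization theorem of Bobenko-Lutz \cite{BL}, in which the triangulation may change. Convergence is left open in \cite{BL} as well. In this paper, we answer the question for all approximating sequences, and we bound the error by a power of the mesh.

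\subsection{Definitions}

Let $P\subset\C$ be a closed polygonal disk and let $V\subset P$ be a finite set containing its corners. The double $S$ of $P$ is a flat cone sphere. Its vertices are the points of $V$ and their mirror images, and functions on $V$ are extended by symmetry.

\begin{definition}\label{def decoration}
A function $r:V\to[0,+\infty)$ is a decoration if every nonconstant geodesic arc in $S$ between two vertices $v,v'$, possibly equal, is longer than $r_v+r_{v'}$. We then call $(P,V,r)$ a decorated polygonal disk. Its mesh is the least $\eps$ such that every point of $P$ is joined to $V$ by a path in $P$ of length at most $\eps$. It is marked if three distinct points $p_1,p_2,p_3\in V\cap\partial P$ are chosen in positive order.
\end{definition}

These are the hyperideal decorations of \cite{BL}: the closed disks $D_v\subset S$ of radius $r_v$ about the vertices are embedded and pairwise disjoint. If all radii are positive, then every geodesic triangulation of $S$ with these vertices carries an inversive distance circle packing, with weight $I>1$ determined by
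\[
 l_{vv'}^2=r_v^2+r_{v'}^2+2I_{vv'}r_vr_{v'}.
\]
The case $r\equiv0$ is vertex scaling.

A weighted Delaunay triangulation of $S$ determines a hyperbolic surface, and two decorated surfaces are \emph{discrete conformal} if their hyperbolic surfaces are isometric. When the two surfaces share a weighted Delaunay triangulation, keeping the weight $I$ and changing the radii is such an equivalence. The details are recalled in Section \ref{section 2}.

Let $\triangle$ be the closed triangle with corners $q_1=0$, $q_2=1$, $q_3=e^{\pi i/3}$. By \cite{BL}, every marked decorated polygonal disk is discrete conformal to a unique decorated triangle $(\triangle,\tilde V,\tilde r)$ with $p_j$ corresponding to $q_j$. This gives a homeomorphism
\[
 F:P\to\triangle,\qquad F(V)=\tilde V,\qquad F(p_j)=q_j.
\]
We call both $F$ and $F^{-1}$ the \emph{discrete conformal map}. The \emph{discrete conformal factor} $w:V\to\R$ satisfies $\tilde r_v=e^{w_v}r_v$, where $\tilde r_v$ is the radius at $\tilde v=F(v)$.

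\subsection{The main theorems}

Jordan curves are said to converge uniformly if they have homeomorphic parametrizations by the circle that converge uniformly to one of the limit curve.

\begin{theorem}\label{conv}
Let $\Omega$ be a Jordan domain with distinct boundary points $p_1,p_2,p_3$ in positive order, and let $f:\triangle\to\overline\Omega$ be the Riemann mapping with $f(q_j)=p_j$. Let $(P_n,V_n,r_n)$ be any sequence of marked decorated polygonal disks such that $\partial P_n\to\partial\Omega$ uniformly, the marked points tend to $p_1,p_2,p_3$, and the mesh tends to $0$. Then
\begin{enumerate}
\item[(a)] the discrete conformal maps $f_n:\triangle\to P_n$ converge to $f$ uniformly on $\triangle$;
\item[(b)] $e^{w_n(v)}-|(f^{-1})'(v)|\to0$ uniformly for the vertices $v\in V_n$ in any compact subset of $\Omega$.
\end{enumerate}
\end{theorem}

This follows from an estimate for a single polygon. Let $\Phi:P\to\triangle$ be the Riemann mapping with $\Phi(p_j)=q_j$, and let $z_P$ be the point sent by $\Phi$ to the center of $\triangle$.

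\begin{theorem}\label{rate}
There is an absolute constant $\alpha\in(0,1/2)$ with the following property. For each $d>0$ there are $C,\eps_0>0$ such that every marked decorated polygonal disk with $\diam P\le1$, $\dist(z_P,\partial P)\ge d$ and mesh $\eps\le\eps_0$ satisfies
\begin{enumerate}
\item[(a)] $\sup_P|F-\Phi|\le C\eps^\alpha$, and the mesh of $(\triangle,\tilde V,\tilde r)$ is at most $C\eps^\alpha$;
\item[(b)] $\big|e^{w_v}-|\Phi'(v)|\big|\le C\eps^{\alpha/2}/\dist(v,\partial P)$ for all $v\in V$ with $\dist(v,\partial P)\ge\sqrt\eps$.
\end{enumerate}
\end{theorem}

The number $d$ only excludes a degenerate normalization. No regularity of $\partial P$ enters the constants.

Changes of triangulation cannot be avoided in this generality, because an unmarked boundary vertex lying in a single triangle can never be given the angle $\pi$. When a weighted Delaunay solution does exist on a fixed triangulation, our results apply to the piecewise linear maps used in \cite{CLX}.

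\begin{corollary}\label{fixed}
Suppose that $P$ and $\triangle$ carry inversive distance circle packings with the same oriented triangulation and the same weight $I>1$, with $p_j$ corresponding to $q_j$. Suppose that both doubled triangulations are weighted Delaunay. Then Theorems \ref{conv} and \ref{rate} hold for the induced piecewise linear maps.
\end{corollary}

In \cite{CLX}, the triangles are equilateral, the weight and the initial radii are constant, the polygon has angle $\pi/3$ exactly at the marked points, and it is subdivided a large number of times depending on its shape. No rate is obtained. Those packings satisfy the hypotheses of Corollary \ref{fixed}, so they now come with an error estimate.

The closest later result is due to Lin-Liu \cite{LL}. They proved Theorem \ref{conv}(a) for $r_n\equiv0$ and equilateral triangulations, again without a rate, and so settled Conjecture 7.3 of \cite{LSW}. Theorems \ref{conv} and \ref{rate} extend their theorem to arbitrary vertex sets and radii and make it quantitative. Glickenstein-Sidbury \cite{GS} give convergence criteria for general discrete conformal structures, assuming control of the local distortion. For vertex scaling, rates are known for smooth data and well shaped triangles \cite{Bu,WZ}. Our exponent $\alpha$ comes from a compactness argument and is not explicit. We do not treat tangent or overlapping circles.

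Both \cite{CLX} and \cite{LL} rest on the rigidity of the infinite hexagonal lattice. For arbitrary meshes there is no lattice limit and no ring lemma. We prove instead a Schwarz lemma that allows different triangulations on the two sides, and apply it to the osculating disks of an ellipse. This shows that an affine map close to $F$ is nearly conformal, with a \emph{linear} bound (Theorem \ref{affine}). The linearity is what produces a power rate.

Several of our tools have predecessors. Discrete Schwarz lemmas and maximum principles on a fixed triangulation appear in \cite{BeS,DW,Lo,LXZ}, and related rigidity theorems for convex hulls are described in \cite{LLRZ}. Our length-area lemma follows \cite{RS} and treats the vertex disks as in Schramm's transboundary extremal length \cite{Sc}. Euclidean area bounds for hyperbolic convex surfaces were combined with extremal length in \cite{LW,LL}. We also use Widman's hole filling \cite{Wi} and a blow-up argument in the style of Simon \cite{Si}.

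\subsection{Organization}
Section \ref{section 2} describes the hyperbolic surface of a packing and proves an area lemma. Section \ref{section 3} contains the Schwarz lemma and the estimate for affine approximations. Section \ref{section 4} proves the results stated above.

\section{Preliminaries on inversive distance circle packings}\label{section 2}

We write $B(x,\rho)$ for an open disk in $\C$. In Sections \ref{section 2} and \ref{section 3}, the letter $C$ denotes absolute constants. The constructions in the first three subsections are those of \cite{BL}, and go back to \cite{BPS,GLSW} when $r\equiv0$.

\subsection{Weighted Delaunay triangulations}

Take a geodesic triangulation of $S$, not necessarily simplicial, and lay a face $T$ in the plane. There is a unique function $R_T^2-|z-c_T|^2$ that equals $-r_v^2$ at each vertex $v$ of $T$. On an edge $vv'$ of length $l$, at distance $s$ from $v$, it equals
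\begin{equation}\label{edge}
 -r_v^2+2d_{vv'}s-s^2,\qquad d_{vv'}=\frac{l^2+r_v^2-r_{v'}^2}{2l}>r_v .
\end{equation}
Hence $R_T^2>0$, and these functions glue to a continuous function $\Lambda$ on $S$. The boundary of the \emph{face disk} $B(c_T,R_T)$ is orthogonal to the three vertex circles.

The triangulation is \emph{weighted Delaunay} if, for each edge, the signed distances to it from the two adjacent centers $c_T$ have nonnegative sum. Equivalently, $\Lambda+s^2$ is convex in the arc length $s$ along each geodesic with no vertex in its interior. Such a triangulation exists, and the resulting $\Lambda$ does not depend on its choice \cite{BL}. From now on, faces and edges are those of a weighted Delaunay triangulation.

\begin{lemma}\label{mesh}
If the mesh is $\eps$, then $r_v\le2\eps$, $R_T\le\eps$ and $\diam T\le5\eps$ for all vertices and faces.
\end{lemma}

\begin{proof}
A point at distance $r_v/2$ from $v$ is at distance at least $r_v/2$ from every vertex. This gives $r_v\le2\eps$.

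A maximum point of $\Lambda$ is not a vertex. Along any geodesic through it, convexity of $\Lambda+s^2$ forces both one-sided derivatives of $\Lambda$ to vanish there, so $\Lambda+s^2\ge\max\Lambda$. Going to a nearest vertex gives $\max\Lambda\le\eps^2$.

Now start at an interior point of $T$ where $\Lambda>0$, at distance $s_0$ from $c_T$, and follow the geodesic heading for $c_T$. By convexity, $\Lambda\ge R_T^2-(s_0-s)^2>0$ for $0\le s\le s_0$, and in particular no vertex is met. Thus $R_T^2\le\max\Lambda\le\eps^2$. Finally, the vertices of $T$ lie within $\sqrt5\,\eps$ of $c_T$.
\end{proof}

\subsection{Discrete conformal maps}

If $r_v>0$, the \emph{hole} $H_v$ is the union, over the corners at $v$, of the triangles
\[
 \{z\in T:(z-v)\cdot(c_T-v)<r_v^2\}.
\]
It ends on the edge $vv'$ at distance $r_v^2/d_{vv'}<r_v$ from $v$, so $H_v\subset D_v$. Its boundary is locally convex by the Delaunay condition. If $r_v=0$, we put $H_v=\{v\}$. Let
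\[
 X=S\setminus\bigcup_vH_v,\qquad X_T=X\cap T,\qquad y=\sqrt\Lambda>0\ \text{ on }X.
\]
The lift $\x(z)=(z,y(z))$ to the upper half-space $\HH^3$ sends $X_T$ to a convex polygon in the hyperbolic plane over $\partial B(c_T,R_T)$. For positive radii, this is the right-angled hexagon whose alternate sides have lengths $\operatorname{arccosh}I_{vv'}$.

With the induced metric, $X$ is a hyperbolic surface. It has the boundary geodesic $\partial H_v$ if $r_v>0$ and a cusp at $v$ if $r_v=0$. We write $d\ell$, $dA$ and $|\nabla\cdot|$ for length, area and gradient norm in this metric, and $dA_0$ for the flat area on $S$. The flat length element is at most $y\,d\ell$, and $y\le\eps$ by Lemma \ref{mesh}.

\begin{theorem}[\cite{BL}, Theorem 1.1]\label{BL}
Let $S$ be a closed oriented flat cone surface with a hyperideal decoration $r\ge0$. Let $\Theta_v>0$ satisfy $\sum_v(2\pi-\Theta_v)=2\pi\chi(S)$. Then there are a hyperideally decorated flat cone surface $\tilde S$ and an orientation-preserving isometry $J:X\to\tilde X$ such that the vertex $\tilde v$ corresponding to $v$ has cone angle $\Theta_v$. The pair $(\tilde S,J)$ is unique up to similarity.
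\end{theorem}

We apply this to the double of $P$, with $\Theta=2\pi/3$ at the marked points and $\Theta=2\pi$ elsewhere. Extend $J$ to a homeomorphism $F:S\to\tilde S$ by mapping each segment from $v$ to $z\in\partial H_v$ linearly onto the segment from $\tilde v$ to $J(z)$. By uniqueness, $F$ conjugates the reflection of $S$ to an isometric reflection of $\tilde S$. So $F(P)$ is a flat disk whose boundary is geodesic except for three angles $\pi/3$. After scaling it is $\triangle$. This defines the discrete conformal map $F:P\to\triangle$.

Quantities belonging to $\triangle$ carry a tilde, and we regard them as defined on $X$ by means of $J$. For example, $\tilde\x=(F,\tilde y)$ on $X\cap P$. A face meeting $\triangle$ at a given point is laid in the plane by developing from that point.

\subsection{Links and linear functions}

If $r_v>0$, let $\Sigma_v$ be the hyperbolic plane over $\partial D_v$, and let $\Gamma_v=\partial H_v$. If $r_v=0$, let $\Gamma_v$ be a horocycle about $v$, small enough to stay in the corners at that vertex in both triangulations, and let $\Sigma_v$ be the horosphere at $v$ containing its lift. In both cases the \emph{link} $\x(\Gamma_v)$ lies in $\Sigma_v$. Let $e^{u_v}$ be the Euclidean radius of $\Sigma_v$. The discrete conformal factor is $w=\tilde u-u$. It does not depend on the choice of the horocycles.

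Identify $\HH^3$ with the hyperboloid $\ip\x\x=-1$ in $\R^{3,1}$. For a disk $B=B(c,\rho)$ and a vertex $v$, there are vectors $e_B,e_\infty,\xi_v$ such that, for all $\x=(z,y)\in\HH^3$,
\[
 \ip\x{e_B}=\frac{\rho^2-|z-c|^2-y^2}{2\rho y},\quad
 \ip\x{e_\infty}=\frac1y,\quad
 \ip\x{\xi_v}=\frac{r_v^2-|z-v|^2-y^2}{2e^{u_v}y}.
\]
Write $e_T$ for the vector of the face disk of $T$, and put
\[
 \pi_v(B)=\frac{\rho^2+r_v^2-|v-c|^2}{2\rho}.
\]
Then $\ip{e_B}{e_B}=1$ and
\begin{equation}\label{products}
\begin{aligned}
 \ip{e_B}{\xi_v}&=e^{-u_v}\pi_v(B),&\qquad \ip{e_\infty}{\xi_v}&=e^{-u_v},\\
 \ip{e_B}{e_T}&=\frac{\rho^2+R_T^2-|c_T-c|^2}{2\rho R_T},&\ip{e_\infty}{e_T}&=\frac1{R_T}.
\end{aligned}
\end{equation}
The surface $\Sigma_v$ is $\{\ip\x{\xi_v}=0\}$ if $r_v>0$, and $\{\ip\x{\xi_v}=-1\}$ if $r_v=0$. The faces at $v$ satisfy $\ip{e_T}{\xi_v}=0$, so their lifts are orthogonal to $\Sigma_v$.

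At an interior vertex of $P$, the link runs once around the compact convex polygon
\begin{equation}\label{link}
 \{\x\in\Sigma_v:\ip\x{e_T}\le0\text{ for all faces $T$ at }v\}
\end{equation}
in the hyperbolic or Euclidean plane $\Sigma_v$. For $r_v>0$, this polygon is $\overline{H_v}$ in the Klein model $D_v$. For $r_v=0$, inversion at $v$ shows that it is similar to the polygon with vertices $(v'-v)/|v'-v|^2$, where $vv'$ runs over the edges at $v$. That polygon winds once around $0$ and is locally convex by the Delaunay condition.

Along a lifted face, $e_T$ is the unit normal pointing down into the half-ball. The Delaunay condition says that the lifted surface bends away from these half-balls. If two faces $T_1,T_2$ have outward unit conormals $\nu_1,\nu_2$ along a common edge, with bending angle $\vartheta\in[0,\pi)$, then
\begin{equation}\label{bend}
 \nu_1+\nu_2=\tan(\vartheta/2)\,(e_{T_1}+e_{T_2}).
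\end{equation}

\subsection{An area lemma}

A single lifted face can be much larger than its projection. The next lemma shows that this cannot happen on average. Let $|\partial H_v|$ be the flat length of $\partial H_v$.

\begin{lemma}\label{area}
\begin{enumerate}
\item[(a)] Let $G\subset S$ be a region whose boundary in $X$ is piecewise smooth, and let $\psi\ge0$ be a Lipschitz function on $S$. Then
\[
 \int_{G\cap X}\psi y^2\,dA\le3\int_G\psi\,dA_0+\int_{G\cap X}|\nabla\psi|\,y^2\,dA+\int_{\partial G\cap X}\psi y^2\,d\ell .
\]
\item[(b)] For $x\in\C$ and $\rho\ge2\eps$,
\[
 \int_{X\cap P\cap B(x,\rho)}y^2\,dA+\sum_{v\in V\cap B(x,\rho)}|\partial H_v|^2\le C\rho^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give the lifted faces the Euclidean metric of $\R^3$, with length element $y\,d\ell$ and area element $y^2dA$. Let $Z$ be the gradient of $y^2/2$ in this metric. On a sphere of radius $R_T$,
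\[
 |Z|\le y,\qquad \operatorname{div}Z=1-3y^2/R_T^2,\qquad dA_0=(y/R_T)\,y^2dA .
\]
Since $y\le R_T$, we get $y^2dA\le3\,dA_0+(\operatorname{div}Z)\,y^2dA$. Multiply by $\psi$ and integrate by parts on each face. The outward flux of $Z$ through a side is $y$ times the vertical component of the outward conormal. Along an edge, the two fluxes have nonpositive sum by \eqref{bend}. Along $\partial H_v$ the flux is negative, because the conormal points into the half-ball over $D_v$. Cusps contribute nothing, as $Z$ is bounded and small horocycles have small Euclidean length. The remaining terms are bounded using $|Z|\le y$.

(b) Take $G=S$ and $\psi=e^{-|z-x|/\rho}$ on both copies of $P$. Then $|\nabla\psi|\le y\psi/\rho\le\psi/2$, so $\int\psi y^2dA\le6\int\psi\,dA_0\le C\rho^2$.

Next let $\Theta<4\pi$ be the cone angle of $S$ at $v$. The exterior angles of $\partial H_v$ are nonnegative and sum to $\Theta$. The product of the radius vector from $v$ with the unit tangent of $\partial H_v$ grows at rate $1$ along the sides. At a corner it drops by at most $r_v$ times the exterior angle. Hence $|\partial H_v|\le\Theta r_v$, and $|\partial H_v|^2\le8\pi\operatorname{Area}(D_v)$. The disks $D_v$ in question are disjoint and lie in the two copies of $P\cap B(x,2\rho)$. This bounds the sum.
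\end{proof}

\section{A distortion estimate for inversive distance circle packings}\label{section 3}

This section proves the following theorem. Recall that $\eps$ and $\tilde\eps$ are the meshes of $P$ and $\triangle$. At this point we know only that $\tilde\eps\le1$.

\begin{theorem}\label{affine}
Suppose $B(x,\rho)\subset P$ and $\rho\ge100\eps$. Let $L:\C\to\C$ be a real affine map with singular values $a\ge b\ge0$, and put
\[
 \beta=\frac1\rho\Big(\sup_{B(x,\rho)}|F-L|+\tilde\eps+a\eps\Big).
\]
Then $|\dbar L|\le C\beta$, and $|e^{w_v}-a|\le C\beta$ for every vertex $v$ with $|v-x|\le\eps$.
\end{theorem}

\subsection{A length-area lemma}

Define a measure on $P$ by
\[
 \mu(N)=\int_{N\cap X}\tilde y^2\,dA+\sum_{v\in V\cap N}\tilde r_v^{\,2}.
\]

\begin{lemma}\label{length area}
Let $x\in\C$ and $\rho\ge5\eps$. For almost every $s\in[2\rho,3\rho]$, let $\sigma_s$ be a component of $P\cap\partial B(x,s)$ that is not contained in a hole. Let $N\subset P$ be a Borel set containing all $\sigma_s$ and all vertices whose holes meet some $\sigma_s$. Then, for a set of $s$ of positive measure,
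\[
 (\diam F(\sigma_s))^2+\int_{\sigma_s\cap X}\tilde y^2\,d\ell\le C\mu(N).
\]
\end{lemma}

\begin{proof}
Put $N_s=N\cap X\cap\partial B(x,s)$, and discard the finitely many circles through vertices. If $\sigma_s$ meets $H_v$, then it meets $\partial H_v$. Since $F(H_v)\subset D_{\tilde v}$,
\[
 \diam F(\sigma_s)\le m(s):=\int_{N_s}\tilde y\,d\ell+\sum2\tilde r_v,
\]
where the sum is over those $v\in N$ for which $P\cap\partial H_v$ meets $\partial B(x,s)$. A given $v$ occurs for a set of $s$ of measure at most $|\partial H_v|$. The function $|z-x|$ has hyperbolic gradient at most $y$. The coarea formula, the Cauchy-Schwarz inequality and Lemma \ref{area}(b) give
\[
 \int_{2\rho}^{3\rho}m(s)\,ds\le\int_{N\cap X\cap B(x,4\rho)}y\tilde y\,dA+\sum_{v\in N\cap B(x,4\rho)}2\tilde r_v|\partial H_v|\le C\rho\,\mu(N)^{1/2}.
\]
The coarea formula also gives $\int_{2\rho}^{3\rho}\int_{N_s}\tilde y^2\,d\ell\,ds\le\eps\mu(N)$, because $y\le\eps$. Apply Markov's inequality to both estimates.
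\end{proof}

\subsection{A Schwarz lemma}

Nothing in this subsection uses the shape of $\triangle$. Its statements therefore also hold for $F^{-1}$, with the two polygons exchanged.

\begin{lemma}\label{comparison}
Let $T$ be a face contained in the interior of $P$, and let $e,\tilde e\in\R^{3,1}$. Assume that
\begin{enumerate}
\item[(i)] $\ip{\tilde e}{e_{\tilde T}}\ge0$ for every face $\tilde T$ of $\tilde S$ at every point of $F(X_T)$;
\item[(ii)] $\ip e{\xi_v}\le\ip{\tilde e}{\xi_{\tilde v}}$ for the three vertices $v$ of $T$.
\end{enumerate}
Then $\ip\x e\le\ip{\tilde\x}{\tilde e}$ on $X_T$.
\end{lemma}

\begin{proof}
Let $g=\ip{\tilde\x}{\tilde e}-\ip\x e$. Along a unit speed geodesic of $X_T$ we have $\x''=\x$. The same holds for $\tilde\x$, except where the geodesic crosses an edge of $\tilde S$. There $\tilde\x'$ jumps by a nonnegative multiple of $-(\nu_1+\nu_2)$. By \eqref{bend} and (i), $g''\le g$ in the sense of distributions. So $g$ is strictly concave wherever it is negative, and has no negative minimum in the interior of a geodesic.

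Consider first the part in $X$ of an edge of $T$, and its end at $v$. Put $k=\ip{\tilde e}{\xi_{\tilde v}}-\ip e{\xi_v}\ge0$. If $r_v>0$, the edge meets $\Gamma_v$ orthogonally, so its two lifts end with tangent vectors $\xi_v$ and $\xi_{\tilde v}$. The outward derivative of $g$ is thus $k$, and strict concavity excludes a negative minimum at this end. If $r_v=0$, then at distance $s$ beyond $\Gamma_v$ we have $\x(s)=e^{-s}\x(0)+(\sinh s)\xi_v$, and likewise for $\tilde\x$. So $g=k\sinh s+O(e^{-s})$ has nonnegative lower limit.

It follows that $g\ge0$ on the three edges. The other sides of $X_T$ are geodesic segments with endpoints on the edges, so $g\ge0$ on them too. Finally, each interior point of $X_T$ lies on a geodesic segment with endpoints on $\partial X_T$.
\end{proof}

The next lemma is of a type familiar from the work of Alexandrov and Pogorelov on the rigidity of convex surfaces. We include a proof.

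\begin{lemma}\label{polygons}
Let $\zeta,\tilde\zeta:\R/l\mathbb Z\to\Sigma$ parametrize by arc length the boundaries of two compact convex polygons with nonempty interior, where $\Sigma$ is the Euclidean or the hyperbolic plane. Let $O\in\Sigma$, and let $\tilde O$ be interior to the second polygon. Then $\dist(O,\zeta(s))\ge\dist(\tilde O,\tilde\zeta(s))$ for some $s$.
\end{lemma}

\begin{proof}
Suppose that the opposite strict inequality holds for all $s$. Replacing $O$ by its nearest point in the first polygon and then perturbing it, we may assume that $O$ is interior. Subdivide both curves at all parameters $s_k$ where either has a corner, and join the division points to $O$ and $\tilde O$. This gives two fans of nondegenerate triangles with the same base lengths and with spokes of lengths $d_k<\tilde d_k$.

In the hyperbolic case put $\sn=\sinh$ and $Q_k=\cosh d_k$. In the Euclidean case put $\sn d=d$ and $Q_k=d_k^2$. Let $\phi_k^\pm$ be the two base angles at the end of the $k$-th spoke. By the cosine law, $\sn d_k\cos\phi_k^\pm$ is an affine function of $Q$, while $\sn d_k$ is a concave function of $Q_k$. So the conditions
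\[
 |\cos\phi_k^\pm|<1,\qquad \cos\phi_k^-+\cos\phi_k^+\ge0
\]
define a convex set of vectors $Q$. They say that the triangles are nondegenerate and that $\phi_k^-+\phi_k^+\le\pi$.

Interpolate $Q$ linearly between the two fans. Every $d_k$ increases at a positive rate, and the total angle $\Theta$ at the apex satisfies
\[
 \frac{\partial\Theta}{\partial d_k}=-\frac{\cot\phi_k^-+\cot\phi_k^+}{\sn d_k}\le0 .
\]
Initially this inequality is strict at each true corner of the first polygon. This is impossible, since $\Theta=2\pi$ for both fans.
\end{proof}

\begin{proposition}\label{schwarz}
Let $B=B(c,\rho)$ with $\rho\ge2\eps$, and let $\tilde B=B(\tilde c,\tilde\rho)$. Suppose that $B^+=B(c,\rho+10\eps)$ lies in $P$ and that $F(B^+)\subset B(\tilde c,\tilde\rho-3\tilde\eps)$. Then
\[
 e^{w_v}\pi_v(B)\le\pi_{\tilde v}(\tilde B)\qquad\text{for all }v\in V\cap B^+.
\]
\end{proposition}

\begin{proof}
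Put $\kappa_v=\ip{e_B}{\xi_v}$ and $\tilde\kappa_v=\ip{e_{\tilde B}}{\xi_{\tilde v}}$. By \eqref{products}, we must show $\kappa_v\le\tilde\kappa_v$. For $v\in B^+$ we have $D_{\tilde v}\subset\tilde B$ by Lemma \ref{mesh}. So $\tilde\kappa_v>0$, and $\tilde\kappa_v>1$ if $r_v>0$.

Suppose that $\lambda=\max_{V\cap B^+}\kappa_v/\tilde\kappa_v>1$. Fix a vertex $v$ where the maximum is attained, and write $\kappa=\lambda\tilde\kappa$ for the values there. If $r_v>0$, then $\kappa>1$ means $|v-c|<\rho-r_v$. If $r_v=0$, then $\kappa>0$ means $|v-c|<\rho$. In both cases $v\in B$, so all faces at $v$ lie in $B^+$.

A face disk of $\tilde S$ at a point of $F(X\cap B^+)$ has its center within $\tilde\eps$ of that point, hence in $\tilde B$. Thus
\begin{equation}\label{positive}
 \ip{e_{\tilde B}}{e_{\tilde T}}>0
\end{equation}
for all these faces. Lemma \ref{comparison}, applied to $e_B$ and $\lambda e_{\tilde B}$ on each face at $v$, gives
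\begin{equation}\label{on link}
 \ip\x{e_B}\le\lambda\ip{\tilde\x}{e_{\tilde B}}\qquad\text{on }\Gamma_v .
\end{equation}

Define a point $O\in\Sigma_v$ as follows, and let $D$ be the distance from $O$ to $\x$ within $\Sigma_v$:
\[
\begin{aligned}
 O&=\frac{\kappa\xi_v-e_B}{\sqrt{\kappa^2-1}},&\qquad \ip\x{e_B}&=\sqrt{\kappa^2-1}\,\cosh D&\qquad&\text{if }r_v>0,\\
 O&=\frac{1+\kappa^{-2}}2\,\xi_v-\frac{e_B}\kappa,&\ip\x{e_B}&=\frac\kappa2\,(1+D^2-\kappa^{-2})&&\text{if }r_v=0 .
\end{aligned}
\]
The formulas on the right follow from $-\ip\x O=\cosh D$ on a plane and $-\ip\x O=1+D^2/2$ on a horosphere. Define $\tilde O$ and $\tilde D$ in the same way. Then \eqref{on link} reads
\[
 \sqrt{\kappa^2-1}\,\cosh D\le\sqrt{\kappa^2-\lambda^2}\,\cosh\tilde D
 \qquad\text{or}\qquad D^2-\kappa^{-2}\le\tilde D^2-\lambda^2\kappa^{-2}.
\]
Since $\lambda>1$, we get $D<\tilde D$ on all of $\Gamma_v$. By \eqref{positive}, $\ip{\tilde O}{e_{\tilde T}}<0$ for every face at $\tilde v$, so $\tilde O$ is interior to the polygon \eqref{link} of $\tilde v$. The two links now contradict Lemma \ref{polygons}.
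\end{proof}

\begin{corollary}\label{lipschitz}
Suppose $B(x,\rho)\subset P$, $\rho\ge100\eps$, and $F(B(x,\rho))$ lies in a strip of width $W$. Put $\lambda=10(W+5\tilde\eps)/\rho$. Then $e^{w_v}\le\lambda$ for $v\in B(x,3\rho/4)$, and
\[
 \diam F(B(x,s))\le C\lambda s\qquad\text{for }5\eps\le s\le\rho/8 .
\]
\end{corollary}

\begin{proof}
Take $B=B(x,\rho-10\eps)$. Take for $\tilde B$ a very large disk approximating a half-plane that contains the strip and whose boundary is at distance $4\tilde\eps$ from it. For $v\in B(x,3\rho/4)$ we have $\pi_v(B)\ge\rho/10$ and $\pi_{\tilde v}(\tilde B)\le W+5\tilde\eps$. Proposition \ref{schwarz} gives the first claim.

Lemma \ref{comparison}, applied to $e_\infty$ and $\lambda e_\infty$, now gives $\tilde y\le\lambda y$ on $X\cap B(x,\rho/2)$. By Lemma \ref{area}(b) and the disjointness of the vertex disks, $\mu(B(x,4s))\le C\lambda^2s^2$. By Lemma \ref{length area}, some circle surrounding $B(x,s)$ has an image of diameter at most $C\lambda s$. This image surrounds $F(B(x,s))$.
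\end{proof}

\subsection{Proof of Theorem \ref{affine}}

\begin{proof}
\textbf{Step 1}: reduction to bounded distortion. The set $F(B(x,\rho))$ lies in a strip of width $2(b+\beta)\rho$, while $\diam F(B(x,\rho/8))\ge(a/4-2\beta)\rho$. Corollary \ref{lipschitz} gives
\[
 e^{w_v}\le C(b+\beta),\qquad a\le C(b+\beta).
\]
Let $c_0>0$ be a small absolute constant. If $\beta\ge c_0a$, the theorem follows from the first inequality and $|\dbar L|\le a$. Otherwise, by the second inequality, we have $a\le Cb$ and $\beta\le b/200$.

On $\partial B(x,\rho)$, the maps $F$ and $L$ then have the same winding number about each point of $B(L(x),b\rho/2)$. Since $F$ is an orientation-preserving homeomorphism, $L$ preserves orientation, and
\begin{equation}\label{degree}
 |\dbar L|=\frac{a-b}2,\qquad B(L(x),b\rho/2)\subset F(B(x,\rho)).
\end{equation}

\textbf{Step 2}: a one-sided bound. Put $\eta=1-b/a$. We claim that
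\begin{equation}\label{one sided}
 e^{w_v}\le b\,(1+\eta/5)+C\beta\qquad\text{for all }v\in V\cap B(x,\rho/4).
\end{equation}
The proof uses only $b>0$, $\rho\ge100\eps$ and Proposition \ref{schwarz}.

Let $\rho_1=\rho/4$. Choose $B=B(c,\rho_1)$ so that $v-c$ has length $\frac9{11}\rho_1$ and points in a direction of least stretch of $L$. Then $B^+\subset B(x,\rho)$ and $2\pi_v(B)\ge\frac{40}{121}\rho_1$.

The image $L(B)$ is an ellipse with semi-axes $a\rho_1$ and $b\rho_1$. The point $L(v)$ lies on the minor axis, at distance $\frac2{11}b\rho_1$ from one end. The osculating disk $B(\tilde c,R)$ at that end has $R=\rho_1a^2/b$, and it contains the ellipse because the curvature is least there. So Proposition \ref{schwarz} applies with $\tilde B=B(\tilde c,R+14\beta\rho)$.

We have $|\tilde v-L(v)|\le\beta\rho$ and $\tilde r_v\le2\beta\rho$, and the function $R-s^2/R$ is Lipschitz on $\{0\le s\le R\}$. Therefore
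\[
 2\pi_{\tilde v}(\tilde B)\le\frac{R^2-(R-\frac2{11}b\rho_1)^2}R+C\beta\rho
 =\frac{4b\rho_1}{121}\Big(11-\frac{b^2}{a^2}\Big)+C\beta\rho .
\]
Dividing by $2\pi_v(B)$ and using $1-b^2/a^2\le2\eta$ gives \eqref{one sided}.

\textbf{Step 3}: the inverse map. By \eqref{degree}, $|F^{-1}-L^{-1}|\le\beta\rho/b$ on $B(L(x),b\rho/2)$. The radius of this disk is at least $100\tilde\eps$. The map $L^{-1}$ has singular values $1/b\ge1/a$ and the same $\eta$, and the quantity corresponding to $\beta$ is at most $6\beta/b^2\le C\beta/a^2$.

Let $v$ be any vertex with $|v-x|\le\eps$. There is at least one. Then $|\tilde v-L(x)|\le2\beta\rho<b\rho/8$, so Step 2 applied to $F^{-1}$ gives
\begin{equation}\label{other side}
 e^{-w_v}\le\frac1a\Big(1+\frac\eta5+\frac{C\beta}a\Big).
\end{equation}
Multiplying \eqref{one sided} and \eqref{other side}, we obtain
\[
 1\le(1-\eta)(1+\eta/5)^2+C\beta/a\le1-\eta/2+C\beta/a .
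\]
Hence $a-b=a\eta\le C\beta$, which bounds $|\dbar L|$. Substituting this into \eqref{one sided} and \eqref{other side} gives $|e^{w_v}-a|\le C\beta$.
\end{proof}

\section{The convergence of inversive distance circle packings}\label{section 4}

We now work under the hypotheses of Theorem \ref{rate}, with $\eps$ sufficiently small in terms of $d$. Positive constants $C$ and $c$ may depend on $d$ unless they are called absolute. All exponents are absolute.

\subsection{An estimate near the boundary}

\begin{lemma}\label{boundary}
There is an absolute $\gamma\in(0,1/6]$ with the following property. If $x\in\partial P$, $\rho\ge5\eps$, and $K\subset P\cap B(x,\rho)$ is a connected set containing $x$, then
\[
 \diam F(K)+\diam\Phi(K)\le C\rho^\gamma .
\]
Moreover, $\tilde\eps\le C\eps^{\gamma/2}$.
\end{lemma}

\begin{proof}
For all but finitely many $s<d/2$, the circle $\partial B(x,s)$ avoids $V$ and meets $P$ in finitely many disjoint crosscuts. We use only such radii, increasing $\rho$ slightly if necessary. The crosscuts divide $P$ into a tree of pieces. Let $\sigma_s$ be the first crosscut on the way from the piece of $x$ to the piece of $z_P$, and let $G_s$ be the component of $P\setminus\sigma_s$ containing $x$. Then $K\subset G_\rho$ if $\rho<d/2$, and $G_s\cup\sigma_s\subset G_{s'}$ for $s<s'$.

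Map $P$ conformally to $\overline\D$ with $z_P\mapsto0$. By Beurling's projection theorem \cite[Chapter III]{GM}, the image of $G_s$ has diameter at most $C(s/d)^{1/2}$. The conformal map from $\D$ to $\triangle$ is $\frac13$-H\"older, so $\diam\Phi(G_s)\le Cs^{1/6}$. This proves the claim for $\Phi$. It also gives $s_0=s_0(d)<d/2$ such that $G_s$ contains at most one marked point for $s\le s_0$.

Let $10\eps\le s\le s_0$ and $D=\diam F(\sigma_s)$. A crosscut of $\triangle$ of diameter $D<1/10$ has a side of diameter at most $3D$. This side is $F(G_s)$, because the other one contains two corners. So in every case
\begin{equation}\label{small side}
 \diam F(G_s)\le10D .
\end{equation}
The set $G_s$ contains at least two vertices: take one within path distance $\eps$ of $x$, and one within path distance $\eps$ of the point where a path from $x$ to $z_P$ first leaves $B(x,3\eps)$. By disjointness, $\tilde r_v\le10D$ for all $v\in G_s$. The sets $D_{\tilde v}\cap\triangle$ are disjoint sectors of angle at least $\pi/3$, so $\sum_{v\in G_s}\tilde r_v^{\,2}\le CD^2$. Lemma \ref{area}(a), applied with $\psi=1$ to the double of $F(G_s)$, now gives
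\begin{equation}\label{isoperimetric}
 \mu(G_s)\le CD^2+\int_{\sigma_s\cap X}\tilde y^2\,d\ell
\end{equation}
with an absolute $C$. In the same way, $\mu(P)\le C$.

Let $5\eps\le\rho\le s_0/4$ and $s\in[2\rho,3\rho]$. If $\sigma_s$ were contained in a hole $H_v$, then so would be one of its sides, since $P\setminus H_v$ is connected. This is impossible, because both $x$ and $z_P$ are more than $4\eps$ away from $\sigma_s$. A vertex whose hole meets $\sigma_s$ is joined to $\sigma_s$ by a segment in $P$ of length at most $2\eps$, so it lies in $N=G_{4\rho}\setminus G_\rho$. Thus Lemma \ref{length area} applies. Together with \eqref{small side} and \eqref{isoperimetric}, it gives
\[
 \mu(G_\rho)+(\diam F(G_\rho))^2\le C_1\big(\mu(G_{4\rho})-\mu(G_\rho)\big)
\]
with an absolute $C_1$. In particular $\mu(G_\rho)\le\frac{C_1}{1+C_1}\mu(G_{4\rho})$. Iteration gives $\diam F(G_\rho)\le C\rho^\gamma$ with an absolute $\gamma$. For $\rho>s_0/4$ the claim is trivial.

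Finally, join any $z\in P$ to a vertex $v$ by a path of length at most $\eps$. If $\dist(z,\partial P)\le\sqrt\eps$, add a shortest segment from $z$ to $\partial P$. The first part then gives $|F(z)-\tilde v|\le C\eps^{\gamma/2}$. Otherwise, Corollary \ref{lipschitz} with $\rho=\sqrt\eps$, $s=5\eps$ and $W=1$ gives $|F(z)-\tilde v|\le C\sqrt\eps$. Since $F$ is onto and $\triangle$ is convex, this bounds $\tilde\eps$.
\end{proof}

\subsection{Approximation by holomorphic functions}

Put $\delta=\eps^{\gamma/3}$, so that $\tilde\eps+\sqrt\eps\le\delta$. If a real affine map $L$ has largest singular value $a$ and $B(z,s)\subset P$, then $as\le\sup_{B(z,s)}|F-L|+1$. Theorem \ref{affine} therefore gives an absolute $C_0$ such that
\begin{equation}\label{linear}
 s|\dbar L|\le C_0\Big(\sup_{B(z,s)}|F-L|+\delta\Big)
 \qquad\text{whenever }B(z,s)\subset P,\ s\ge\delta .
\end{equation}

For a continuous function $g$, set
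\[
 E_g(z,s)=\frac1s\,\min_{a_0,a_1\in\C}\ \sup_{\zeta\in B(z,s)}|g(\zeta)-a_1\zeta-a_0| .
\]
Let $g_s$ be the convolution of $g$ with a fixed smooth radial mollifier, scaled to have support in $B(0,s)$. Convolution reproduces affine functions, so
\begin{equation}\label{mollify}
 |\dbar g_s(z)|\le CE_g(z,s),\qquad |g_s(z)-g(z)|\le2sE_g(z,s).
\end{equation}

\begin{lemma}\label{three scales}
There is $M=M(C_0)\ge2$ with the following property. Let $g$ be continuous on $B(0,2M)$. Suppose that for all $|z|\le M$, all $s\in[1/M,M]$ and all real affine $L$,
\[
 E_g(z,s)\le1,\qquad s|\dbar L|\le C_0\sup_{B(z,s)}|g-L|+\frac1M .
\]
Then $E_g(0,1)\le1/2$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $g^{(n)}$ with $M=n\to\infty$. Subtracting a complex affine function changes neither the hypotheses nor the conclusion. So we may assume that $0$ is a best approximation to $g^{(n)}$ on $B(0,1)$.

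For two nested admissible disks whose radii have ratio at most $2$, the slopes $a_1$ of best approximations differ by at most $3$. Let $1\le R\le n/2$, $|z|\le R$ and $1/n\le s\le R$. Pass by such steps from $B(0,1)$ up to $B(0,2R)$, then to $B(z,R)$, and then down to $B(z,s)$. This gives
\[
 \diam g^{(n)}(B(z,s))\le Cs\,(1+\log R+|\log s|).
\]
By the Arzel\`a-Ascoli argument, a subsequence converges locally uniformly to a continuous $g:\C\to\C$ with $|g(z)|=O(|z|\log|z|)$ at infinity. On every disk, the limit satisfies
\begin{equation}\label{limit}
 E_g(z,s)\le1,\qquad s|\dbar L|\le C_0\sup_{B(z,s)}|g-L| .
\end{equation}

By \eqref{mollify}, $\dbar g\in L^\infty$. The Calder\'on-Zygmund inequality gives $g\in W^{1,p}_{\mathrm{loc}}$ for all $p<\infty$, so $g$ is differentiable almost everywhere. At a point of differentiability, take $L$ in \eqref{limit} to be the tangent map and let $s\to0$. This gives $\dbar g=0$ almost everywhere. By Weyl's lemma $g$ is entire, and by its growth it is affine. Hence $E_{g^{(n)}}(0,1)\to0$ along the subsequence, a contradiction.
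\end{proof}

\begin{proposition}\label{holomorphic}
Let $\theta=\frac{\log2}{16\log M}$, $t=\delta^\theta$ and $P_t=\{z\in P:\dist(z,\partial P)\ge t\}$. There is a continuous function $\Psi$ on $P_t$, holomorphic in its interior, with $|F-\Psi|\le Ct$ on $P_t$.
\end{proposition}

\begin{proof}
Fix $z_0\in P_t$. Let $\rho=\delta^{1/2}$, and let $k$ be the largest integer with $M^k\le\delta^{-1/8}$. Then $2^{-k}\le2t^2$. For $0\le j\le k$, put
\[
 E_j=\sup\{E_F(z,s):|z-z_0|\le2M^j\rho,\ M^{-j}\rho\le s\le M^j\rho\}.
\]
All these radii lie in $[\delta^{5/8},\delta^{3/8}]$. Since $\theta\le1/16$, all these centers are at distance at least $t/2$ from $\partial P$. Corollary \ref{lipschitz} with $W=1$ gives $E_k\le C/t$.

Let $(z,s)$ occur in $E_j$ with $j<k$. Put $\lambda=E_{j+1}+C_0M\delta^{3/8}$ and $g(\zeta)=F(z+s\zeta)/(\lambda s)$. The disks appearing in Lemma \ref{three scales} correspond to disks that occur in $E_{j+1}$. Also $C_0\delta/(\lambda s)\le1/M$. By \eqref{linear}, that lemma applies to $g$, and gives
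\[
 E_j\le\tfrac12E_{j+1}+C\delta^{3/8}.
\]
It follows that $E_F(z_0,\rho)\le C2^{-k}/t+C\delta^{3/8}\le Ct$. By \eqref{mollify}, $|\dbar F_\rho|+|F_\rho-F|\le Ct$ on $P_t$. Since $\diam P\le1$, the function
\[
 \Psi(z)=F_\rho(z)-\frac1\pi\int_{P_t}\frac{\dbar F_\rho(\zeta)}{z-\zeta}\,dA_0(\zeta)
\]
has the required properties.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $\tau=t^\gamma$. Suppose $\dist(z,\partial P)\le t$, and let $z^*$ be a nearest point of $\partial P$. Lemma \ref{boundary} gives
\begin{equation}\label{nearest}
 |F(z)-F(z^*)|+|\Phi(z)-\Phi(z^*)|\le C\tau .
\end{equation}

\textbf{Step 1}: a variance bound. Let $U$ be the component of $\{z\in P:\dist(z,\partial P)>t\}$ containing $z_P$, and let $\omega$ be its harmonic measure at $z_P$. On each of the three boundary arcs of $P$, the difference $F-\Phi$ is parallel to the corresponding side of $\triangle$. So $(F-\Phi)^3$ is real on $\partial P$. Put $Q=(\Psi-\Phi)^3$. By \eqref{nearest} and Proposition \ref{holomorphic},
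\begin{equation}\label{cube}
 |Q(z)-(F-\Phi)^3(z^*)|\le C\tau\qquad\text{for }z\in\partial U .
\end{equation}
In particular $|\operatorname{Im}Q|\le C\tau$ on $\partial U$. Since $Q$ is holomorphic, $\int(Q-Q(z_P))^2d\omega=0$. Hence
\begin{equation}\label{variance}
 \operatorname{Var}_\omega(\operatorname{Re}Q)=\operatorname{Var}_\omega(\operatorname{Im}Q)\le C\tau^2 .
\end{equation}

\textbf{Step 2}: the boundary values. Let $\lambda=\max_{\partial P}|F-\Phi|$. We claim that $\lambda\le C\tau^{1/8}$. We may assume $\lambda\ge C_2\tau^{1/8}$ with $C_2$ large. After a symmetry of $\triangle$, we may also assume that the maximum is attained at a point $x$ with $\Phi(x)\in[0,1]$ and $F(x)=\Phi(x)+\lambda\le1$. Consider the boundary arcs
\[
 Y_1=\Phi^{-1}\big([\Phi(x),\Phi(x)+\lambda/4]\big),\qquad Y_2=\Phi^{-1}\big([1-\lambda/4,1]\big).
\]
The map $F\circ\Phi^{-1}$ is an increasing homeomorphism of $[0,1]$. So $F-\Phi\ge3\lambda/4$ on $Y_1$, and $F-\Phi\le\lambda/4$ on $Y_2$.

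Let $Y_j^*$ be the closed set of points of $\partial U$ having a nearest boundary point in $Y_j$. To estimate $\omega(Y_j^*)$, let $\psi$ be the harmonic function on $\triangle$ with boundary values $\dist(\cdot,\partial\triangle\setminus\Phi(Y_j))$. Then $0\le\psi\le\lambda$. The harmonic measure of $\triangle$ at its center has density at least a constant times the squared distance to the corners, so $\psi(\Phi(z_P))\ge c\lambda^4$. The boundary values are $1$-Lipschitz and $\triangle$ is convex. Using the real part of a square root as a barrier, we get $|\psi(\zeta)-\psi(\zeta')|\le C|\zeta-\zeta'|^{1/2}$ for $\zeta\in\triangle$ and $\zeta'\in\partial\triangle$. By \eqref{nearest},
\[
 c\lambda^4\le\int\psi\circ\Phi\,d\omega\le\lambda\,\omega(Y_j^*)+C\tau^{1/2}.
\]
As $C_2$ is large, $\omega(Y_j^*)\ge c\lambda^3$ for $j=1,2$.

By \eqref{cube}, the values of $\operatorname{Re}Q$ on $Y_1^*$ exceed those on $Y_2^*$ by at least $\frac{26}{64}\lambda^3-C\tau\ge\lambda^3/4$. So $\operatorname{Var}_\omega(\operatorname{Re}Q)\ge c\lambda^9$. With \eqref{variance}, this gives $\lambda\le C\tau^{2/9}$, and the claim follows.

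\textbf{Step 3}: the interior. By \eqref{nearest} and Step 2, $|F-\Phi|\le C\tau^{1/8}$ within distance $t$ of $\partial P$. The maximum principle for $\Psi-\Phi$ on each component of the remaining set extends this bound to all of $P$. We have $\tau^{1/8}=\eps^\alpha$ with $\alpha=\theta\gamma^2/24$. Together with the bound for $\tilde\eps$ in Lemma \ref{boundary}, this proves (a).

For (b), let $s=\dist(v,\partial P)\ge\sqrt\eps$ and $\rho=s\eps^{\alpha/2}$, so that $100\eps\le\rho\le s/2$. Let $L$ be the tangent map of $\Phi$ at $v$. Cauchy's estimates give $|\Phi'(v)|\le1/s$ and $|\Phi-L|\le C\rho^2/s^2=C\eps^\alpha$ on $B(v,\rho)$. By (a), the number $\beta$ in Theorem \ref{affine} is at most $C\eps^\alpha/\rho=C\eps^{\alpha/2}/s$. That theorem gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
After one scaling we may assume $\diam P_n\le1$. Fix $z_0\in\Omega$. Rad\'o's theorem \cite[Theorem 2.11]{Po} states that, since $\partial P_n\to\partial\Omega$ uniformly, the conformal maps $\varphi_n:\overline\D\to P_n$ with $\varphi_n(0)=z_0$ and $\varphi_n'(0)>0$ converge uniformly to the corresponding map $\varphi:\overline\D\to\overline\Omega$. As $\varphi$ is injective, the preimages of the marked points converge. So the Riemann mappings $\Phi_n^{-1}:\triangle\to P_n$ converge uniformly to $f$.

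In particular, $z_{P_n}$ tends to a point of $\Omega$, and Theorem \ref{rate} applies with one value of $d$ for all large $n$. It shows that $\Phi_n\circ f_n$ tends uniformly to the identity of $\triangle$. Hence $f_n=\Phi_n^{-1}\circ(\Phi_n\circ f_n)\to f$ uniformly, which is (a). Part (b) follows from Theorem \ref{rate}(b), because $\Phi_n'\to(f^{-1})'$ locally uniformly in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
We first check that both packings are decorations in the sense of Definition \ref{def decoration}. Formula \eqref{edge} holds because $I>1$. It suffices to consider a geodesic arc of length $l$ from $v$ to $v'$ with no vertex in its interior and with $r_v\le r_{v'}$. Its initial direction is a nonnegative combination of the unit directions of two edges of a face, with coefficients of sum at least $1$. By \eqref{edge}, the initial slope of $\Lambda$ exceeds $2r_v$. Convexity of $\Lambda+s^2$ gives $-r_{v'}^2>-(l-r_v)^2$, and hence $l>r_v+r_{v'}$.

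Since the weights agree, corresponding right-angled hexagons are isometric. By the uniqueness in Theorem \ref{BL}, these isometries make up $J$. So $F$, like the piecewise linear map, sends each face onto the corresponding face. By Lemma \ref{mesh}, the two maps differ by at most $5\tilde\eps\le C\eps^\alpha$. Thus Theorem \ref{rate} holds for the piecewise linear map, and Theorem \ref{conv} follows as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeS} A. F. Beardon, K. Stephenson, \emph{The Schwarz-Pick lemma for circle packings}, Illinois J. Math. 35 (1991), 577--606.

\bibitem{BL} A. I. Bobenko, C. O. R. Lutz, \emph{Decorated discrete conformal maps and convex polyhedral cusps}, Int. Math. Res. Not. (2024); arXiv:2305.10988.

\bibitem{BPS} A. I. Bobenko, U. Pinkall, B. A. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155--2215.

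\bibitem{BS} P. L. Bowers, K. Stephenson, \emph{Uniformizing dessins and Bely\u\i\ maps via circle packing}, Mem. Amer. Math. Soc. 170 (2004), no. 805.

\bibitem{Bu} U. B\"ucking, \emph{Approximation of conformal mappings using conformally equivalent triangular lattices}, arXiv:1507.06449.

\bibitem{CLX} Y. Chen, Y. Luo, X. Xu, \emph{The convergence of inversive distance circle packings to the Riemann mapping}, arXiv:2204.08145.

\bibitem{DW} S. Dai, T. Wu, \emph{Rigidity of the Delaunay triangulations of the plane}, Adv. Math. 456 (2024), 109910.

\bibitem{GM} J. B. Garnett, D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{GS} D. Glickenstein, L. Sidbury, \emph{Convergence of discrete conformal mappings on surfaces}, arXiv:2507.17037.

\bibitem{GLSW} X. D. Gu, F. Luo, J. Sun, T. Wu, \emph{A discrete uniformization theorem for polyhedral surfaces}, J. Differential Geom. 109 (2018), 223--256.

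\bibitem{HS} Z.-X. He, O. Schramm, \emph{On the convergence of circle packings to the Riemann map}, Invent. Math. 125 (1996), 285--305.

\bibitem{LL} A. Lin, C. Liu, \emph{Uniform convergence of canonical discrete uniformization on equilateral approximations}, arXiv:2610.26798.

\bibitem{Lo} A. R. Lodha, \emph{The discrete Schwarz-Pick lemma for circle packings revisited}, arXiv:2511.10703.

\bibitem{LLRZ} F. Luo, Y. Luo, Z. Rao, X. Zhao, \emph{Discrete uniformization of polyhedral surfaces}, arXiv:2608.22491.

\bibitem{LSW} F. Luo, J. Sun, T. Wu, \emph{Discrete conformal geometry of polyhedral surfaces and its convergence}, Geom. Topol. 26 (2022), 937--987.

\bibitem{LW} F. Luo, T. Wu, \emph{The Koebe conjecture and the Weyl problem for convex surfaces in hyperbolic 3-space}, Adv. Math. 458 (2024), 109969.

\bibitem{LXZ} Y. Luo, X. Xu, S. Zhang, \emph{Rigidity of infinite inversive distance circle packings in the plane}, arXiv:2211.07464.

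\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{RS} B. Rodin, D. Sullivan, \emph{The convergence of circle packings to the Riemann mapping}, J. Differential Geom. 26 (1987), 349--360.

\bibitem{Sc} O. Schramm, \emph{Transboundary extremal length}, J. Anal. Math. 66 (1995), 307--329.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Th} W. Thurston, \emph{The finite Riemann mapping theorem}, lecture at Purdue University, 1985.

\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\bibitem{WZ} T. Wu, X. Zhu, \emph{The convergence of discrete uniformizations for closed surfaces}, J. Differential Geom. 127 (2024); arXiv:2008.06744.

\end{thebibliography}

\end{document}
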